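\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Splitting Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\BF}{BF}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}

\begin{document}

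\title[The Bowen--Franks representation and Noether's problem]{Splitting the Bowen--Franks representation of a shift of finite type, and Noether's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The mapping class group of an infinite irreducible shift of finite type maps onto the automorphism group of its Bowen--Franks group. We determine exactly when this surjection splits, for all shifts with finite Bowen--Franks group. For the full shift on $n$ symbols, it splits if and only if Noether's rationality problem over $\Q$ has a positive answer for the cyclic group of order $n-1$. We also show that it never splits if the Bowen--Franks group has rank at least three. The proofs rest on a Nielsen realization theorem for finite groups of mapping classes, which yields an algebraic criterion for lifting an arbitrary finite group action on the Bowen--Franks group.
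\end{abstract}

\maketitle

\section{Introduction}

Two shifts of finite type are flow equivalent if they occur as cross sections of the same flow. For a shift presented by a graph $E$ with adjacency matrix $A$, Parry and Sullivan \cite{PS} showed that $\det(I-A)$ is an invariant of this relation, and Bowen and Franks \cite{BF} showed the same for the group $\BF(E)=\operatorname{coker}(I-A)$. By a theorem of Franks \cite{Franks}, these two invariants classify infinite irreducible shifts of finite type up to flow equivalence.

The symmetries that belong to this classification form the \emph{mapping class group} $\cM(E)$, the group of flow equivalences of the shift with itself modulo isotopy. Boyle \cite{Boyle} introduced this group together with the \emph{Bowen--Franks representation}
\[
\beta_E\colon \cM(E)\longrightarrow \Aut(\BF(E)),
\]
and he proved that $\beta_E$ is surjective. The analogous statement for conjugacy is false: the dimension representation of the automorphism group of a shift need not be surjective \cite{KRW}. Boyle and Chuysurichay \cite{BC} began the systematic study of $\cM(E)$ and of the kernel of $\beta_E$. To recover $\cM(E)$ from that kernel, one first needs to know whether the extension is a semidirect product.

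\begin{problem}\label{prob}
For which graphs $E$ does $\beta_E$ have a homomorphic section? More generally, which actions of finite groups on $\BF(E)$ lift to $\cM(E)$?
\end{problem}

We have not seen this problem stated in print, but its counterparts in neighbouring settings are well studied, and they point to a positive answer for full shifts. The dimension representation of a full shift splits; see for instance \cite{Olukoya}. The group $\BF(E)$ is also the $K_0$-group of the Cuntz--Krieger algebra of $E$. Following work of Spielberg \cite{Spielberg}, Katsura \cite{Katsura} proved that every action of a finite group with cyclic Sylow subgroups on the $K$-theory of a Kirchberg algebra in the UCT class lifts to the algebra.

In this paper we show that the answer is instead governed by arithmetic. For a field $k$, let $k(C_m)$ be the subfield of $k(x_1,\dots,x_m)$ fixed by the cyclic permutation of the variables. \emph{Noether's problem} for the cyclic group $C_m$ asks whether $k(C_m)$ is rational, that is, purely transcendental, over $k$. Building on work of Swan \cite{Swan}, Endo and Miyata \cite{EM} and Lenstra \cite{Lenstra}, Plans \cite{Plans} proved that $\Q(C_m)$ is rational over $\Q$ if and only if, for some $j\geq 0$, the integer $m$ divides
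\begin{equation}\label{eq:plans}
2^2\cdot 3^j\cdot 5^2\cdot 7^2\cdot 11\cdot 13\cdot 17\cdot 19\cdot 23\cdot 29\cdot 31\cdot 37\cdot 41\cdot 43\cdot 61\cdot 67\cdot 71 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $E$ be a finite strongly connected graph with infinite edge shift, and let $A$ be its adjacency matrix.
\begin{enumerate}[\upshape(1)]
\item Suppose that $\det(I-A)\neq 0$. Then $\beta_E$ splits if and only if
\[
\BF(E)\cong \Z/m,\qquad\text{or}\qquad \BF(E)\cong(\Z/2)^2\oplus\Z/m\ \text{ with $m$ odd},
\]
for an integer $m\geq1$ such that $\Q(C_m)$ is rational over $\Q$.
\item Suppose that $\det(I-A)=0$, and write $\BF(E)\cong\Z^r\oplus T$ with $T$ finite. If $r\geq 3$, or if $|T|$ has a prime factor $p\geq 5$, then $\beta_E$ does not split.
\end{enumerate}
\end{theorem}

In particular, the Bowen--Franks representation of the full $n$-shift splits exactly when $n-1$ divides a number of the form \eqref{eq:plans}. It splits for $2\le n\leq 8$ and does not split for $n=9$. For $n=48$ there is an automorphism of the Bowen--Franks group which is induced by no mapping class of finite order, although Katsura's theorem gives a periodic lift to the stabilized Cuntz algebra. Theorem \ref{thm:main} does not decide the cases in which $r\in\{1,2\}$ and $|T|$ has no prime factors other than $2$ and $3$; see Remark \ref{rem:left}.

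We answer the second question in Problem \ref{prob} for all $E$: an action of a finite group lifts if and only if it makes $\BF(E)$ the cokernel of an endomorphism of a permutation lattice. The main step is to show that every finite subgroup of $\cM(E)$ comes from automorphisms of a flow equivalent graph. This is an analogue of Nielsen realization for surfaces \cite{Kerckhoff}. Boyle and Chuysurichay \cite[Question 2.1]{BC} asked whether $\cM(E)$ can be realized by homeomorphisms, and it follows that its finite subgroups always can.

Several earlier ideas enter the argument. Free finite group actions were classified up to equivariant flow equivalence by Boyle and Sullivan \cite{BS}; here we have to allow arbitrary stabilizers. Presentations by permutation modules of countable rank are the basis of Katsura's lifting theorem. That finite rank brings in ideal class groups was discovered by Swan \cite{Swan}, who used one obstruction to treat both Noether's problem and a problem of Steenrod on group actions on finite complexes.

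Section \ref{sec:basics} fixes notation and states the results we quote. In Section \ref{sec:lifting} we prove the realization theorem and the lifting criterion. We apply them to finite Bowen--Franks groups in Section \ref{sec:finite} and to infinite ones in Section \ref{sec:infinite}.

\section{Basic definitions}\label{sec:basics}

\subsection{Flow equivalence}
We refer to \cite{BCE,BC} for background. Throughout, a \emph{graph} is a finite strongly connected directed graph $E=(E^0,E^1,r,s)$ whose edge shift $(X_E,\sigma)$ is infinite.

The \emph{suspension} $SX$ of a homeomorphism $\sigma$ of a compact zero-dimensional metrizable space $X$ is the quotient of $X\times\R$ by $(x,t+1)\sim(\sigma x,t)$. It carries the flow $\alpha_u[x,t]=[x,t+u]$. The orbits of $\alpha$ are the path components of $SX$, and every path starting at $y$ has the form $t\mapsto\alpha_{\theta(t)}(y)$ for a unique continuous $\theta$ with $\theta(0)=0$. A \emph{flow equivalence} is a homeomorphism between suspensions which preserves the orientation of the orbits. The \emph{mapping class group} $\cM(E)$ is the group of flow equivalences of $SX_E$ with itself, modulo isotopy through flow equivalences. An automorphism of the graph $E$ induces an automorphism of $X_E$, and hence a flow equivalence of $SX_E$.

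Matrices act on row vectors. Thus, if $A$ is the adjacency matrix of $E$, then
\[
\BF(E)=\Z E^0/\Z E^0(I-A)
\]
is generated by classes $[v]$, $v\in E^0$, subject to $[v]=\sum_{s(e)=v}[r(e)]$. It is finite exactly when $\det(I-A)\neq0$, and its order is then $|\det(I-A)|$. We use the following known results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:PS} A zero-dimensional system which is flow equivalent to $X_E$ is conjugate to an infinite irreducible shift of finite type. This is a standard consequence of the Parry--Sullivan argument \cite{PS}; see \cite[Theorem 4.1]{BCE}.
\item\label{F:Franks} If $E$ and $E'$ have adjacency matrices $A$ and $A'$, and if $\BF(E)\cong\BF(E')$ and $\det(I-A)=\det(I-A')$, then $X_E$ and $X_{E'}$ are flow equivalent \cite{Franks}.
\item\label{F:functor} A flow equivalence $F\colon SX_E\to SX_{E'}$ induces an isomorphism $F_*\colon\BF(E)\to\BF(E')$, which is functorial and depends only on the isotopy class of $F$ \cite[Section 7]{Boyle}. In this construction $[v]$ is represented by the set of all points with a prescribed past ending at $v$. In particular, a graph automorphism $g$ induces $[v]\mapsto[gv]$.
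\item\label{F:onto} The homomorphism $\beta_E\colon\cM(E)\to\Aut(\BF(E))$, $[F]\mapsto F_*$, is surjective \cite[Section 7]{Boyle}; see also \cite[Section 2.5]{BC}.
\end{enumerate}

\subsection{Permutation lattices}
Let $G$ be a finite group. A \emph{$G$-lattice} is a $\Z G$-module which is free of finite rank over $\Z$. A \emph{permutation lattice} is one of the form $\Z\Omega$ for a finite $G$-set $\Omega$. We write $M^H$ and $M_H$ for the invariants and coinvariants of a module $M$ under a subgroup $H$. If $P$ is a permutation lattice, then $H^1(H,P)=0$ for all $H\le G$, by Shapiro's lemma.

A lattice $C$ is \emph{coflasque} if $H^1(H,C)=0$ for all $H\le G$; see \cite{CTS}. Since $\Ext^1_{\Z G}(\Z[G/H],C)=H^1(H,C)$, we have
\begin{equation}\label{eq:ext}
\Ext^1_{\Z G}(P,C)=0\qquad\text{whenever $P$ is a permutation lattice and $C$ is coflasque.}
\end{equation}
For a finite $G$-module $B$, let $\Z[B]$ be the permutation lattice on the set $B$, and define $J_B$ by the tautological exact sequence
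\begin{equation}\label{eq:JB}
0\longrightarrow J_B\longrightarrow\Z[B]\longrightarrow B\longrightarrow0 .
\end{equation}
The map $\Z[B]^H\to B^H$ is onto for every $H\le G$, so $J_B$ is coflasque.

\subsection{Noether's problem}
A field extension of $k$ is \emph{stably rational} if it becomes rational over $k$ after finitely many indeterminates are adjoined. If $l/k$ is a finite Galois extension with group $G$ and $M$ is a $G$-lattice, then $G$ acts on the fraction field $l(M)$ of the group algebra $l[M]$. Besides the theorem of Plans \cite[Corollary 1.2]{Plans} stated in the introduction, we need two results.

\begin{enumerate}[label=(N\arabic*)]
\item\label{N:lattice} The field $l(M)^G$ is stably rational over $k$ if and only if there is an exact sequence $0\to M\to P_1\to P_2\to0$ in which $P_1$ and $P_2$ are permutation lattices. This is due to Endo--Miyata and Voskresenski\u{\i}; see \cite[Theorem 1.7]{Lenstra}.
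\item\label{N:stable} The field $k(C_m)$ is rational over $k$ if and only if it is stably rational over $k$ \cite[Remark 5.7]{Lenstra}.
\end{enumerate}

\section{Lifting finite group actions}\label{sec:lifting}

We begin with the realization theorem. The idea is to add up the time coordinates attached to the elements of a finite group of mapping classes, and to use the sum as a new time coordinate.

\begin{theorem}\label{thm:nielsen}
Let $G$ be a finite subgroup of $\cM(E)$. Then there are a graph $E'$, an action of $G$ on $E'$ by graph automorphisms, and a flow equivalence $\Phi\colon SX_{E'}\to SX_E$ such that $\Phi g\Phi^{-1}$ represents the mapping class $g$, for every $g\in G$.
\end{theorem}

\begin{proof}
Put $Y=SX_E$ and $N=|G|$, and choose a representative $F_g$ of each $g\in G$.

\emph{Step 1: a time change.} Define $h,\eta\colon Y\to\R/\Z$ by
\[
h[x,t]=t \bmod 1,\qquad \eta=\sum_{g\in G}h\circ F_g .
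\]
Let $c\colon Y\times\R\to\R$ be the continuous lift of $(y,t)\mapsto\eta(\alpha_ty)-\eta(y)$ with $c(y,0)=0$. It satisfies $c(y,t+u)=c(y,t)+c(\alpha_ty,u)$. Each $F_g$ preserves the orientation of the orbits, so $c(y,\cdot)$ is strictly increasing. By compactness $c(\cdot,1)$ has a positive lower bound, so $c(y,\cdot)$ is a homeomorphism of $\R$. Hence $\psi_{c(y,t)}(y)=\alpha_t(y)$ defines a continuous flow $\psi$ on $Y$. It has the same oriented orbits as $\alpha$, and
\begin{equation}\label{eq:clock}
\eta(\psi_ty)=\eta(y)+t .
\end{equation}

\emph{Step 2: every $k\in G$ has a representative which preserves $\eta$ and commutes with $\psi$.} Since $F_gF_k$ is isotopic to $F_{gk}$, the map $\eta\circ F_k$ is homotopic to $\eta$. There is therefore a continuous $b\colon Y\to\R$ with $\eta\circ F_k-\eta=b \bmod 1$. Write $F_k(\psi_ty)=\psi_{\theta_y(t)}(F_ky)$, where $\theta_y$ is continuous and strictly increasing and $\theta_y(0)=0$. Applying $\eta$ and using \eqref{eq:clock} and continuity, we obtain
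\begin{equation}\label{eq:theta}
\theta_y(t)=t+b(\psi_ty)-b(y).
\end{equation}
For $0\le u\le1$ put $F^u(y)=\psi_{-ub(y)}(F_ky)$. Then \eqref{eq:theta} gives
\begin{equation}\label{eq:isotopy}
F^u(\psi_ty)=\psi_{\theta^u_y(t)}(F^uy),\qquad\text{where }\ \theta^u_y(t)=(1-u)\theta_y(t)+ut .
\end{equation}
The function $\theta^u_y$ is strictly increasing and differs from the identity by a bounded function, so it is a homeomorphism of $\R$.

We claim that $F^u$ maps the orbit of $y$ bijectively onto the orbit of $F_ky$. If $y$ is not periodic, then neither is $F_ky$, and the claim follows from \eqref{eq:isotopy}. Suppose that $y$ has least $\psi$-period $\ell$. By \eqref{eq:theta} we have $\theta^u_y(t+\ell)=\theta^u_y(t)+\ell$ for all $u$. As $F^0=F_k$ is injective, the point $F_ky$ also has least period $\ell$, and the claim follows again.

Thus each $F^u$ is a continuous bijection of the compact space $Y$ which preserves the orientation of the orbits. So $(F^u)$ is an isotopy through flow equivalences. Its endpoint $F^1$ preserves $\eta$ by \eqref{eq:clock}, and it commutes with $\psi$ by \eqref{eq:isotopy}.

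\emph{Step 3: an action of $G$ on $Y$.} Let $\Gamma$ be the group of all flow equivalences of $Y$ which preserve $\eta$, commute with $\psi$, and have their mapping class in $G$. By Step 2, the homomorphism $\Gamma\to G$ is onto. Let $F$ lie in its kernel, and let $y$ have a dense orbit. Being isotopic to the identity, $F$ preserves every path component, so $Fy=\psi_ny$ for some $n\in\R$. By \eqref{eq:clock}, $n$ is an integer. Then $F=\psi_n$ on the orbit of $y$, and hence everywhere. The kernel is therefore the infinite cyclic group $\langle\psi_1\rangle$, which is central of index $N$ in $\Gamma$.

The transfer to a central subgroup of index $N$ is the $N$-th power map. So there is a homomorphism $\tau\colon\Gamma\to\Z$ with $F^N=\psi_{\tau(F)}$. The map
\[
F\longmapsto\psi_{-\tau(F)/N}\circ F
\]
is a homomorphism on $\Gamma$ which kills $\psi_1$ and does not change mapping classes. It defines an action of $G$ on $Y$ in which each $g$ acts by a representative of $g$. This action commutes with $\psi$ and preserves $N\eta$.

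\emph{Step 4: the graph.} The compact set $Z=\{y\in Y:N\eta(y)=0\}$ is invariant under $G$ and under $\psi_{1/N}$. It meets each sufficiently short orbit segment at most once, so it embeds locally in $X_E$ and is zero-dimensional. By \eqref{eq:clock}, the map $[y,t]\mapsto\psi_{t/N}(y)$ is a $G$-equivariant flow equivalence from the suspension of $(Z,\psi_{1/N})$ onto $Y$. By \ref{F:PS}, the system $(Z,\psi_{1/N})$ is conjugate to an infinite irreducible shift of finite type.

We finish with a standard recoding; compare \cite{AKM}. Take a generating clopen partition of $Z$ and replace it by the join of its $G$-translates. This presents $Z$ as a shift of finite type on which $G$ acts by permuting the symbols. Choose $d\geq1$ so that this shift is determined by its words of length $d+1$. Let $E'$ be the graph whose vertices are the words of length $d$ and whose edges are the words of length $d+1$. Then $G$ acts on $E'$, and $X_{E'}$ is equivariantly conjugate to $Z$.
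\end{proof}

If $G$ acts on a graph, then $I-A$ is an endomorphism of the permutation lattice spanned by the vertices. This leads to the following definition.

\begin{definition}
Let $G$ be a finite group. A $G$-module is \emph{square} if it is isomorphic to the cokernel of a $G$-endomorphism $\varphi\colon P\to P$ of a permutation lattice.
\end{definition}

It is essential that $P$ has finite rank, and that the source and the target of $\varphi$ are the same lattice.

\begin{theorem}\label{thm:criterion}
Let $G$ be a finite group and let $\rho\colon G\to\Aut(\BF(E))$ be a homomorphism. There is a homomorphism $\lambda\colon G\to\cM(E)$ with $\beta_E\circ\lambda=\rho$ if and only if $\rho$ makes $\BF(E)$ a square $G$-module.
\end{theorem}

\begin{proof}
Suppose that $\lambda$ exists. Apply Theorem \ref{thm:nielsen} to $\lambda(G)$, and let $G$ act on the resulting graph $E'$ through $\lambda$. Then $\BF(E')$ is a square $G$-module, and by \ref{F:functor} the map $\Phi_*\colon\BF(E')\to\BF(E)$ is an isomorphism of $G$-modules.

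Conversely, suppose that $\BF(E)$ is the cokernel of an endomorphism of $\Z\Omega$ with matrix $R$. Thus $R_{gv,gw}=R_{v,w}$ for all $g\in G$ and $v,w\in\Omega$. We may add a fixed point to $\Omega$ and replace $R$ by $R\oplus(\varepsilon)$, where the sign $\varepsilon=\pm1$ will be chosen below. This does not change the cokernel. Add one more fixed point to obtain a $G$-set $\Omega'$. With $\one$ denoting the column of ones indexed by $\Omega$, put
\[
M=\begin{pmatrix}I&a\one\\0&1\end{pmatrix}
\begin{pmatrix}R&0\\0&1\end{pmatrix}
\begin{pmatrix}I&0\\a\one^t&1\end{pmatrix}
=\begin{pmatrix}R+a^2\one\one^t&a\one\\a\one^t&1\end{pmatrix},
\]
where the integer $a$ is so large that all entries of $M$ are positive. The two outer factors are $G$-automorphisms of $\Z\Omega'$, so the cokernel of $M$ is $G$-isomorphic to $\BF(E)$.

Let $A'=I+M$. Let $E'$ be the graph with vertex set $\Omega'$ and with edges $(v,w,i)$ from $v$ to $w$, for $1\le i\le A'_{v,w}$. The group $G$ acts on $E'$ by $g(v,w,i)=(gv,gw,i)$, and we have a $G$-isomorphism $\iota\colon\BF(E')\to\BF(E)$. In particular $|\det(I-A')|=|\det(I-A)|$. Changing $\varepsilon$ changes the sign of $\det(I-A')$, so we can arrange that $\det(I-A')=\det(I-A)$.

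By \ref{F:Franks} there is a flow equivalence $\Phi\colon SX_{E'}\to SX_E$. By \ref{F:onto} we may compose it with a flow equivalence of $SX_E$ so that $\Phi_*=\iota$. Then $\lambda(g)=[\Phi g\Phi^{-1}]$ is the required homomorphism.
\end{proof}

\begin{corollary}\label{cor:split}
If $\beta_E$ splits, then $\BF(E)$ is square for every action of a finite group on it. If $\Aut(\BF(E))$ is finite, then $\beta_E$ splits if and only if $\BF(E)$ is square as a module over $\Aut(\BF(E))$. \qed
\end{corollary}

\section{Finite Bowen--Franks groups}\label{sec:finite}

By Corollary \ref{cor:split}, we have to decide which finite abelian groups are square over their own automorphism group. We first record some permanence properties.

\begin{lemma}\label{lem:perm}
Let $G$ be a finite group.
\begin{enumerate}[\upshape(1)]
\item Finite direct sums of square $G$-modules are square. A square $G$-module remains square when pulled back along a homomorphism of finite groups $G'\to G$.
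\item Let $\varphi$ be an endomorphism of a permutation lattice $P$ with finite cokernel $B$. Then, for every $H\le G$, the sequence
\[
0\longrightarrow P^H\overset{\varphi}{\longrightarrow}P^H\longrightarrow B^H\longrightarrow0
\]
is exact. In particular $|B^H|=|\det(\varphi|_{P^H})|$, and if $H$ is normal, then $B^H$ is a square $G/H$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. In (2), the map $\varphi$ is injective because its cokernel is finite, and exactness follows from $H^1(H,P)=0$. If $H$ is normal, then the $H$-orbit sums form a basis of $P^H$ which is permuted by $G/H$.
\end{proof}

Our first obstruction comes from a Brauer relation. Relations of this kind are used in a similar way in class number formulas and in the theory of regulator constants \cite{DD}. We write $B^g$ for $B^{\langle g\rangle}$.

\begin{lemma}\label{lem:brauer}
Let $p$ be a prime, and let $D=\langle\tau,u\mid\tau^2=u^p=(\tau u)^2=1\rangle$ be the dihedral group of order $2p$, which is the Klein four-group if $p=2$. If $B$ is a finite square $D$-module, then
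\begin{equation}\label{eq:brauer}
|B|\cdot|B^D|^2=|B^u|\cdot|B^\tau|\cdot|B^{\tau u}| .
\end{equation}
\end{lemma}

\begin{proof}
There is an isomorphism of rational representations
\[
\Q[D]\oplus\Q\oplus\Q\;\cong\;\Q[D/\langle u\rangle]\oplus\Q[D/\langle\tau\rangle]\oplus\Q[D/\langle\tau u\rangle].
\]
Indeed, the character of either side contains the trivial character three times, every other linear character once, and every irreducible character of degree two twice. Let $B$ be the cokernel of $\varphi\colon P\to P$, and apply $\Hom_D(-,P\otimes\Q)$. This gives an isomorphism
\[
(P\oplus P^D\oplus P^D)\otimes\Q\;\cong\;(P^u\oplus P^\tau\oplus P^{\tau u})\otimes\Q
\]
which commutes with $\varphi$. Now take determinants and use Lemma \ref{lem:perm}(2).
\end{proof}

\begin{proposition}\label{prop:shape}
Let $B$ be a finite abelian group which is square over $\Aut(B)$. Then $B$ is cyclic, or $B\cong(\Z/2)^2\oplus\Z/m$ with $m$ odd.
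\end{proposition}

\begin{proof}
Suppose that $B=B_1\oplus B_2$, and let a group $D$ as in Lemma \ref{lem:brauer} act on $B_1$ in any way and trivially on $B_2$. By Lemma \ref{lem:perm}(1), $B$ satisfies \eqref{eq:brauer}. The summand $B_2$ contributes $|B_2|^3$ to both sides, so $B_1$ satisfies \eqref{eq:brauer} as well. We use this to exclude four kinds of direct summands $B_1$.

\begin{enumerate}[(a)]
\item $B_1=\Z/p^a\oplus\Z/p^b$, with $p$ odd and $a,b\ge1$. Let $\tau(x,y)=(-x,y)$ and $u(x,y)=(x,y+p^{b-1}x)$. Then $|B_1^u|=p^{a+b-1}$, while $B_1^\tau=B_1^{\tau u}=B_1^D$ has order $p^b$. The two sides of \eqref{eq:brauer} are $p^{a+3b}$ and $p^{a+3b-1}$.

\item $B_1=\Z/2^a$, with $a\ge3$. Let $\tau$ and $u$ be multiplication by $-1$ and by $1+2^{a-1}$. Then $|B_1^u|=2^{a-1}$, while $B_1^\tau=B_1^{\tau u}=B_1^D$ has order $2$. The two sides are $2^{a+2}$ and $2^{a+1}$.

\item $B_1=\Z/4\oplus\Z/2^b$, with $b\ge1$. Let $\tau(x,y)=(-x,y)$ and $u(x,y)=(x,y+2^{b-1}x)$. These commute, and each of $\tau$, $u$ and $\tau u$ fixes exactly the pairs with $x$ even. The two sides are $|B_1|^3/4$ and $|B_1|^3/8$.

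\item $B_1=(\Z/2)^3$. Let $\tau(x,y,z)=(x,y+x,z)$ and $u(x,y,z)=(x,y,z+x)$. Each of $\tau$, $u$ and $\tau u$ fixes exactly the triples with $x=0$. The two sides are $128$ and $64$.
\end{enumerate}

By (a), the odd part of $B$ is cyclic. By (b), (c) and (d), its $2$-part is $0$, $\Z/2$, $\Z/4$ or $(\Z/2)^2$.
\end{proof}

Noether's problem enters when $B$ is cyclic. Let $\zeta_m$ be a primitive $m$-th root of unity, and identify $\Aut(\Z/m)=(\Z/m)^\times$ with the Galois group of $\Q(\zeta_m)$ over $\Q$.

\begin{proposition}\label{prop:noether}
Let $G\le(\Z/m)^\times$ and $k=\Q(\zeta_m)^G$. If $\Z/m$ is a square $G$-module, then $k(C_m)$ is rational over $k$. The converse holds when $G$ is cyclic.
\end{proposition}

\begin{proof}
Put $B=\Z/m$, $\zeta=\zeta_m$ and $l=\Q(\zeta)$. We first recall the classical description of $k(C_m)$ used in \cite{Swan,Lenstra}. Index the variables by $B$ and set $y_i=\sum_{j\in B}\zeta^{-ij}x_j$. The substitution $x_j\mapsto x_{j+1}$ multiplies $y_i$ by $\zeta^i$. An element $t\in G$, acting on $l$ and fixing the $x_j$, sends $y_i$ to $y_{ti}$. The field $l(C_m)$ is generated over $l$ by the invariant Laurent monomials in the $y_i$, whose exponent vectors form the lattice $J_B$ of \eqref{eq:JB}. Hence
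\[
k(C_m)=l(C_m)^G=l(J_B)^G .
\]

Suppose that $0\to P\to P\to B\to0$ is exact, with $P$ a permutation lattice. The fibre product of $P$ and $\Z[B]$ over $B$ is an extension of $P$ by $J_B$, and also an extension of $\Z[B]$ by $P$. Both extensions split by \eqref{eq:ext}, so $J_B\oplus P\cong\Z[B]\oplus P$. This gives an exact sequence
\[
0\longrightarrow J_B\longrightarrow\Z[B]\oplus P\longrightarrow P\longrightarrow0,
\]
and $k(C_m)$ is rational by \ref{N:lattice} and \ref{N:stable}.

Conversely, suppose that $k(C_m)$ is rational. By \ref{N:lattice} there is an exact sequence $0\to J_B\to P_1\to P_2\to0$ with permutation lattices $P_1$ and $P_2$. It splits by \eqref{eq:ext}. Adding $P_2$ to the first two terms of \eqref{eq:JB}, we obtain an exact sequence
\[
0\longrightarrow P_1\longrightarrow\Z[B]\oplus P_2\longrightarrow B\longrightarrow0 .
\]
Since $B$ is finite, the permutation lattices $P_1$ and $\Z[B]\oplus P_2$ have the same character. A finite $G$-set is determined by the numbers of points fixed by the subgroups of $G$. If $G$ is cyclic, these numbers are values of the character. So the two lattices are isomorphic, and $B$ is square.
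\end{proof}

We can now prove the first half of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Put $B=\BF(E)$. By Corollary \ref{cor:split}, $\beta_E$ splits if and only if $B$ is square over $\Aut(B)$.

Suppose that $B$ is square over $\Aut(B)$. By Proposition \ref{prop:shape}, either $B\cong\Z/m$, or $B\cong(\Z/2)^2\oplus\Z/m$ with $m$ odd. In the second case $\Aut(B)=\GL_2(\Z/2)\times(\Z/m)^\times$, and the fixed points of the first factor form the summand $\Z/m$. So in both cases $\Z/m$ is square over $(\Z/m)^\times$, by Lemma \ref{lem:perm}(2). Proposition \ref{prop:noether} shows that $\Q(C_m)$ is rational.

Conversely, suppose that $\Q(C_m)$ is rational, so that $m$ divides a number of the form \eqref{eq:plans}. Let $q$ be a prime power which divides $m$ exactly. Then $q$ divides the same number, so $\Q(C_q)$ is rational and $8\nmid q$. The group $(\Z/q)^\times$ is therefore cyclic, and $\Z/q$ is square over it by Proposition \ref{prop:noether}.

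The group $(\Z/2)^2$ is also square over its automorphism group $S_3$. Indeed, let $S_3$ permute the basis of $\Z^3$, and map this basis to the three nonzero elements of $(\Z/2)^2$. The resulting surjection kills the rows of the equivariant matrix
\[
\begin{pmatrix}-1&1&1\\1&-1&1\\1&1&-1\end{pmatrix}.
\]
This matrix has determinant $4$, so its cokernel is $(\Z/2)^2$.

Thus, if $B$ has one of the two forms in the theorem, then each primary component of $B$ is square over its own automorphism group. By Lemma \ref{lem:perm}(1), $B$ is square over $\Aut(B)$.
\end{proof}

The full $n$-shift is presented by the graph with one vertex and $n$ loops, and its Bowen--Franks group is $\Z/(n-1)$.

\begin{corollary}\label{cor:full}
Let $n\ge2$ and $m=n-1$.
\begin{enumerate}[\upshape(1)]
\item The Bowen--Franks representation of the full $n$-shift splits if and only if $\Q(C_m)$ is rational over $\Q$.
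\item Let $t\in(\Z/m)^\times$, and let $k$ be the subfield of $\Q(\zeta_m)$ fixed by $t$. Then $t$ is induced by a mapping class of finite order if and only if $k(C_m)$ is rational over $k$. In that case the mapping class can be chosen to have the same order as $t$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is a case of Theorem \ref{thm:main}(1). For (2), suppose that $t$ is induced by a mapping class $f$ of finite order. By Theorem \ref{thm:criterion}, $\Z/m$ is square over $\langle f\rangle$. Applying Lemma \ref{lem:perm}(2) to the kernel of $\langle f\rangle\to\langle t\rangle$, we see that it is square over $\langle t\rangle$. So $k(C_m)$ is rational by Proposition \ref{prop:noether}. The converse and the last assertion follow from Proposition \ref{prop:noether} and Theorem \ref{thm:criterion}, applied to $G=\langle t\rangle$.
\end{proof}

\begin{example}
No mapping class of finite order of the full $48$-shift induces multiplication by $2$ on $\Z/47$. This can be seen without \ref{N:lattice} and \ref{N:stable}, using Swan's computation \cite{Swan}.

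The unit $2$ generates a group $G$ of order $23$. As in the last proof, a periodic lift would make $\Z/47$ the cokernel of an endomorphism $\varphi$ of a lattice $P=\Z^a\oplus(\Z G)^b$. Since $(\Z/47)^G=0$, the map $\varphi$ is bijective on $P^G$. It therefore induces an endomorphism of $P/P^G\cong\Z[\zeta_{23}]^b$ with cokernel $\Z/47$. The determinant of this endomorphism is an element of $\Z[\zeta_{23}]$ of norm $47$. Its relative norm to $\Q(\sqrt{-23})$ has the form $(x+y\sqrt{-23})/2$ with integers $x,y$ satisfying $x^2+23y^2=188$. There are no such integers.
\end{example}

\section{Infinite Bowen--Franks groups}\label{sec:infinite}

When $\BF(E)$ is infinite, the endomorphism $\varphi$ has a kernel and Lemma \ref{lem:perm}(2) no longer applies. We replace it by two homological obstructions. Throughout this section, $B=\Z^r\oplus T$ with $T$ finite.

\begin{proposition}\label{prop:rank}
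If $r\ge3$, then there is an action of the Klein four-group $V$ on $B$ for which $B$ is not square.
\end{proposition}

\begin{proof}
Let $L\subseteq\Z V$ be the augmentation ideal, which has rank $3$. Let $\Z^-$ be $\Z$ with a nontrivial action of $V$. We let $V$ act on $B$ by identifying it with
\[
L\oplus(\Z^-)^{r-3}\oplus T,
\]
where the action on $T$ is trivial. Then $B_V$ is finite.

Suppose that $B$ is the cokernel of an endomorphism $\varphi$ of a permutation lattice $P$, and put $C=\varphi(P)$. The group $P_V$ is free abelian of finite rank. The endomorphism of $P_V$ induced by $\varphi$ has finite cokernel $B_V$, so it is injective. It factors as $P_V\to C_V\to P_V$ with the first map surjective, so $C_V\to P_V$ is injective. The exact sequence
\[
H_1(V,P)\longrightarrow H_1(V,B)\longrightarrow C_V\longrightarrow P_V
\]
now shows that $H_1(V,P)$ maps onto $H_1(V,B)$. It therefore maps onto the direct summand
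\[
H_1(V,L)\cong H_2(V,\Z)\cong\Z/2 .
\]

To reach a contradiction, we show that every homomorphism $f\colon\Z[V/H]\to L$ factors through $\Z V$, and hence induces zero on $H_1$. The image of the trivial coset is an $H$-fixed element of $\Z V$. It thus has the form $N_Hx$, where $N_H=\sum_{h\in H}h$ and $x\in\Z V$. Since $N_Hx$ has augmentation zero, so does $x$. So $f$ is the composite of the map $\Z[V/H]\to\Z V$ sending the trivial coset to $N_H$ and the map $\Z V\to L$ sending $1$ to $x$.
\end{proof}

\begin{proposition}\label{prop:torsion}
If $r\ge1$ and $T$ has an element of prime order $p\ge5$, then there is an action of the affine group $G=\Z/p\rtimes(\Z/p)^\times$ on $B$ for which $B$ is not square.
\end{proposition}

\begin{proof}
Write $G=U\rtimes\Delta$, with $U=\Z/p$ and $\Delta=(\Z/p)^\times$. Let $\Z_p$ denote the $p$-adic integers, and let $\omega\colon\Delta\to\Z_p^\times$ be the Teichm\"uller character. Choose $t_0\in T$ of order $p$, and let the generator of $U$ act on $B$ by $(x,t)\mapsto(x,t+x_1t_0)$. Let $\Delta$ act through $\omega$ on the $p$-primary component of $T$, and trivially on $\Z^r$ and on the other primary components. This defines an action of $G$. The group $B/B^U$ has order $p$, and $\Delta$ acts trivially on it.

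Suppose that there is an exact sequence
\[
0\longrightarrow K\longrightarrow P\overset{\varphi}{\longrightarrow}P\overset{\pi}{\longrightarrow}B\longrightarrow0
\]
with $P$ a permutation lattice, and put $C=\varphi(P)$. Since $K\otimes\Q\cong B\otimes\Q$, the group $G$ acts trivially on $K$. The space $P\otimes\Q$ is the direct sum of $P^U\otimes\Q$ and a canonical $\varphi$-invariant complement, and $K$ lies in the first summand. So $\varphi$ induces an injective endomorphism of the lattice $\bar P=P/P^U$. Its cokernel $Q=B/\pi(P^U)$ fits into an exact sequence
\[
0\longrightarrow B^U/\pi(P^U)\longrightarrow Q\longrightarrow B/B^U\longrightarrow0 .
\]
As $H^1(U,P)=0$, the connecting homomorphisms give $\Delta$-equivariant embeddings
\[
B^U/\pi(P^U)\hookrightarrow H^1(U,C)\hookrightarrow H^2(U,K)\cong\Hom(U,\Q/\Z)\otimes K,
\]
and $\Delta$ acts on the last group through $\omega^{-1}$. Thus $Q$ is a nonzero finite $p$-group. Among the $p-1$ characters $\chi\colon\Delta\to\Z_p^\times$, only $1$ and $\omega^{-1}$ can have a nonzero eigenspace $Q_\chi$.

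On the other hand, $G$ has a unique irreducible representation $W$ without $U$-fixed vectors. It has dimension $p-1$, is defined over $\Q$, is absolutely irreducible, and restricts to the regular representation of $\Delta$. Hence $\bar P\otimes\Q_p\cong W\otimes M$ for a $\Q_p$-vector space $M$, and $\varphi$ acts as $1\otimes\varphi_0$. On each eigenspace $(\bar P\otimes\Z_p)_\chi$, the determinant of $\varphi$ is therefore $\det\varphi_0$. The cokernel of $\varphi$ on this eigenspace is $Q_\chi$, so $|Q_\chi|$ does not depend on $\chi$. Since $p-1>2$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
As $\det(I-A)=0$, we have $r\ge1$. Proposition \ref{prop:rank} or Proposition \ref{prop:torsion} gives an action of a finite group for which $\BF(E)$ is not square. By Corollary \ref{cor:split}, $\beta_E$ does not split.
\end{proof}

\begin{remark}\label{rem:left}
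Splitting does occur among the cases left open. If $\BF(E)\cong\Z$, then its automorphism group is $G=\{1,g\}$ with $g$ acting by $-1$. The module $\BF(E)$ is the cokernel of $1+g$ on $\Z G$, so $\beta_E$ splits. Whenever $r=1$ the automorphism group is finite, and Corollary \ref{cor:split} reduces the problem to one about lattices, which we have not solved in general. When $r=2$ the automorphism group is infinite, and Theorem \ref{thm:criterion} gives only necessary conditions. In particular, we do not know whether $\beta_E$ splits when $\BF(E)\cong\Z^2$.
\end{remark}

\end{document}
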